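\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\nb}{\mathbf{n}}
\newcommand{\xib}{\boldsymbol{\xi}}
\newcommand{\omb}{\boldsymbol{\omega}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ind}{\mathbf{1}}

\title{\textbf{The exact rate of relaxation for the homogeneous Boltzmann equation for Maxwellian molecules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the size of the total variation distance from equilibrium for the spatially homogeneous Boltzmann equation for Maxwellian molecules. The initial datum is any probability measure on $\R^3$ with finite, positive temperature, and the kernel is subject only to the very weak cutoff condition. Up to absolute multiplicative constants and an additive term $e^{-\Lambda t}$, where $\Lambda$ is the spectral gap, the distance equals an explicit functional of the law of the initial speed. In particular, McKean's bound $O(e^{-\Lambda t})$ holds if and only if the fourth moment is finite, whatever the regularity of the datum. When that moment is infinite, the leading term of the solution is identified. For data with finite entropy, the relative entropy decays exponentially if and only if some moment of order greater than two is finite.
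\end{abstract}

{\small\textbf{Keywords}: Berry--Esseen inequality; Boltzmann equation; Maxwellian molecules; McKean conjecture; subordinator; total variation; very weak cutoff}

\section{Introduction and main results}

The subject of this paper is the long-time behavior of the spatially homogeneous Boltzmann equation for \emph{Maxwellian molecules},
\begin{equation}\label{eq:B}
\frac{\partial f}{\partial t}(\vb)=\int_{\R^3}\int_{S^2}[f(\vb_*)f(\wb_*)-f(\vb)f(\wb)]\,b\Big(\frac{\wb-\vb}{|\wb-\vb|}\cdot\omb\Big)u_{S^2}(\ud\omb)\,\ud\wb .
\end{equation}
Here $u_{S^2}$ is the uniform probability measure (p.m.) on the sphere, and $\vb_*-\vb=\wb-\wb_*=[(\wb-\vb)\cdot\omb]\omb$. The \emph{kernel} $b$ is an even, non-negative, measurable function on $[-1,1]$ which obeys the \emph{very weak cutoff} condition
\begin{equation}\label{eq:vw}
0<\int_0^1x^2b(x)\,\ud x<+\infty .
\end{equation}
The \emph{initial datum} $\mu_0$ is a Borel p.m. with finite second moments, other than a point mass. Write $\mm_p:=\int|\vb|^p\mu_0(\ud\vb)$. After a translation and a dilation,
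\begin{equation}\label{eq:norm}
\int\vb\,\mu_0(\ud\vb)=\mathbf 0,\qquad \mm_2=3 .
\end{equation}
The equilibrium is then $M:=\gamma_1$, where $\gamma_a$ denotes the centered Gaussian law with covariance $a\,\mathrm{Id}$, as well as its density. The symbol $\|\cdot\|$ stands for the total variation norm.

Under exactly these hypotheses, Dolera \cite{dol} constructed a solution $\{\mu_t\}_{t\ge0}$ which conserves momentum and energy, and proved that its energy is uniformly integrable. The question that lies behind that work is how fast $\|\mu_t-M\|$ goes to zero. McKean \cite{mck}, working on Kac's caricature, proposed to treat it as a central limit problem. He conjectured that the rate should be the spectral gap of the linearized operator, which for (\ref{eq:B}) is
$$
\Lambda:=2\int_0^1x^2(1-x^2)b(x)\,\ud x .
$$

Weak convergence for all finite-energy data is due to Tanaka \cite{ta}, and exponential rates in Fourier metrics to Gabetta, Toscani and Wennberg \cite{gtw}. Carlen, Gabetta and Toscani \cite{cgt} reached every rate below $\Lambda$ in $L^1$, for data with enough smoothness and enough moments. The rate $\Lambda$ itself was obtained for Kac's model in \cite{dgr}, with lower bounds in \cite{dr10}, and for (\ref{eq:B}) by Dolera and Regazzini \cite{dr}. Their theorem assumes $\mm_4<+\infty$ and a polynomial decay of the Fourier transform $\hat\mu_0$, and its constant depends on this decay and on the kernel. For kernels with a power singularity the required regularity is produced by the equation \cite{my}, but for a general kernel it is not. In the other direction, Bobylev \cite{bob} and Carlen and Lu \cite{cl} showed that heavy tails can make the relaxation arbitrarily slow. For a class of summable kernels, \cite{cl} bounds the distance from above in terms of the energy in the tails of $\mu_0$, and shows by examples that such bounds are qualitatively sharp.

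The present paper gives matching upper and lower bounds, valid for each datum, each kernel and each time, with \emph{absolute} constants. They are the counterpart for (\ref{eq:B}) of the two-sided estimates in the central limit theorem expounded by Hall \cite{hall}. Unlike those estimates, they hold in total variation even for lattice data.

Several ingredients of the proof are borrowed. The commutation of collisions with the heat flow is due to Bobylev \cite{bob}. The smoothed total variation distances used below were introduced by Rachev and Yukich \cite{ry} for sums of independent variables. The process $X_t$ of Subsection \ref{sect:rep} is the tagged fragment of fragmentation theory \cite{bert}, and is a size-biased choice among the squared weights in the representation of \cite{dr}. Products of Legendre polynomials also appear in \cite{dr}. Lemma \ref{lm:smooth} is in the spirit of the decomposition theorem of \cite{mv}, and uses a damping of high frequencies similar to that of \cite{advw}.

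Subsection \ref{sect:weak} fixes the notion of solution, Subsection \ref{sect:rep} introduces the functional which gives the rate, and Subsection \ref{sect:main} states the theorems. The proofs are in Section \ref{sect:proofs}.

\subsection{Weak solutions}\label{sect:weak}

For $x\in(0,1)$ put $\bar x:=\sqrt{1-x^2}$. Let $Q_x(\delta_\vb,\delta_\wb)$ be the law of
$$
\bar x^2\vb+x^2\wb+x\bar x\,|\vb-\wb|\,\eb ,
$$
where $\eb$ is uniform on the unit circle orthogonal to $\vb-\wb$. This is the law of $\vb_*$ given that the argument of $b$ is $\pm x$. Extend $Q_x$ bilinearly, by integration, to finite signed measures. Then $Q_x(\zeta,\eta)=Q_{\bar x}(\eta,\zeta)$ and $\|Q_x(\zeta,\eta)\|\le\|\zeta\|\,\|\eta\|$. Bobylev's identities take the following form, $J_0$ being the Bessel function.

\begin{lm}\label{lm:bob}
The Fourier transform of $Q_x(\zeta,\eta)$ at $\xib\ne\mathbf 0$ equals
\begin{equation}\label{eq:bessel}
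\iint e^{i\xib\cdot(\bar x^2\vb+x^2\wb)}J_0\big(x\bar x|\xib\times(\vb-\wb)|\big)\,\zeta(\ud\vb)\eta(\ud\wb).
\end{equation}
It also equals the mean of $\hat\zeta(\xib_+)\hat\eta(\xib_-)$ over the unit vectors $\eb\perp\xib$, where $\xib_+:=\bar x^2\xib+x\bar x|\xib|\eb$ and $\xib_-:=\xib-\xib_+$. Moreover, for $a,a'\ge0$,
\begin{equation}\label{eq:heat}
Q_x(\zeta*\gamma_a,\eta*\gamma_{a'})=Q_x(\zeta,\eta)*\gamma_{\bar x^2a+x^2a'} .
\end{equation}
\end{lm}

\begin{defin}[Weak solution]
A weak solution of (\ref{eq:B}) is a weakly continuous family $\{\mu_t\}_{t\ge0}$ of p.m.'s, with second moments locally bounded in time, such that for every $\psi\in\mathrm C_b^2(\R^3)$ and $t\ge0$
$$
\int\psi\,\ud(\mu_t-\mu_0)=\int_0^t\!\int_0^1\Big(\int\psi\,\ud[Q_x(\mu_\tau,\mu_\tau)-\mu_\tau]\Big)b(x)\,\ud x\,\ud\tau .
$$
\end{defin}

The innermost integral is $O(x^2)$, so the definition makes sense. The solution constructed in \cite{dol} satisfies it. The next lemma, whose argument comes from \cite{tv,mor}, shows that there is no other one and reduces all estimates to bounded kernels.

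\begin{lm}\label{lm:approx}
Let $\mu_t$ be a weak solution, and let $\mu^n_t$ be the solution with the same datum and kernel $b\wedge n$. Then $\mu^n_t$ converges weakly to $\mu_t$ for every $t$.
\end{lm}

\subsection{A probabilistic representation}\label{sect:rep}

Define a measure $\mathsf n$ on $(0,1)$ by
$$
\int\varphi\,\ud\mathsf n:=\int_0^1[x^2\varphi(x)+\bar x^2\varphi(\bar x)]\,b(x)\,\ud x .
$$
Let $\{(\tau_i,x_i)\}$ be a Poisson process on $(0,+\infty)\times(0,1)$ with intensity $\ud\tau\,\mathsf n(\ud x)$, and put $X_t:=\prod_{\tau_i\le t}x_i^2$. When a very fast molecule hits a slow one, its energy is shared in the proportions $x^2$ and $\bar x^2$. Thus $X_t$ is the fraction of the original energy owned by the molecule which carries, at time $t$, a tagged unit of that energy. The process $-\log X_t$ is a subordinator, and for $q\ge0$
$$
\E X_t^q=e^{-\lambda(q)t},\qquad \lambda(q):=\int_0^1\big[1-x^{2+2q}-\bar x^{2+2q}\big]b(x)\,\ud x .
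$$
The function $\lambda$ is continuous and strictly increasing, with $\lambda(0)=0$, $\lambda(1)=\Lambda$ and $\lambda(2)=\frac32\Lambda$. The functional which gives the rate is
\begin{equation}\label{eq:eps}
\eps(t):=\int_{\R^3}|\vb|^2\,\E\big[1\wedge X_t|\vb|^2\big]\,\mu_0(\ud\vb).
\end{equation}
For $R\ge1$, let $\eps_R(t)$ be the same expression with $R\wedge X_t|\vb|^2$ inside the expectation. The function $\eps$ is continuous and decreases to zero. Since $R\wedge(uv)\ge u(R\wedge v)$ for $u\in[0,1]$, and $r^2(1\wedge r^2)\ge r^2-\frac14$,
\begin{equation}\label{eq:mono}
t\mapsto e^{\Lambda t}\eps_R(t)\ \text{ is non-decreasing},\qquad e^{-\Lambda t}\le\eps(t)\le3 .
\end{equation}

To see how $X_t$ enters the equation, let $b$ be bounded and consider the linearized operator
$$
Lf:=\int_0^1[Q_x(f,M)+Q_x(M,f)-f]\,b(x)\,\ud x .
$$
Put $D_xf:=Q_x(\delta_{\mathbf 0},f)$. The Markov operator $D_x$ multiplies the length of a vector by $x$ and turns it through the angle $\arccos x$ in a uniformly chosen direction. By (\ref{eq:heat}), $Q_x(M,f)=(D_xf)*\gamma_{1-x^2}$ and $D_x(f*\gamma_a)=(D_xf)*\gamma_{x^2a}$. Expanding the exponential therefore gives
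\begin{equation}\label{eq:rep}
e^{tL}f=\E\big[X_t^{-1}\,(D^{(t)}f)*\gamma_{1-X_t}\big],
\end{equation}
where $D^{(t)}$ is the composition of the $D_{x_i}$ with $\tau_i\le t$.

\subsection{Main results}\label{sect:main}

Throughout this subsection, $b$ satisfies (\ref{eq:vw}), $\mu_0$ satisfies (\ref{eq:norm}), and $\mu_t$ is the weak solution.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every $b$, every $\mu_0$ and every $t\ge0$,
$$
\frac1C\,\eps(t)\ \le\ \|\mu_t-M\|+e^{-\Lambda t}\ \le\ C\,\eps(t).
$$
\end{thm}

The term $e^{-\Lambda t}$ cannot be dropped, as $\mu_0=M$ shows. It is negligible when $\mm_4=+\infty$, and in that case the leading term can be written down. Let $u_r$ be the uniform p.m. on the sphere of radius $r$, and put
$$
\Gamma(r):=u_r*M-M-\frac{r^2}{6}\Delta M,\qquad
\mathcal E_t:=\int\E\big[X_t^{-1}\Gamma(\sqrt{X_t}\,|\vb|)\big]\mu_0(\ud\vb).
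$$
The integral converges in $L^1(\R^3)$ because $\|\Gamma(r)\|\le C(r^2\wedge r^4)$.

\begin{thm}\label{thm:lead}
If $\mm_4=+\infty$, then $\|\mu_t-M-\mathcal E_t\|=o(\|\mu_t-M\|)$ as $t\to+\infty$.
\end{thm}

The leading term is thus isotropic and linear in $\mu_0$. In terms of moments, the two theorems give the following.

\begin{cor}\label{cor}
Let $2<p\le4$ and $q:=p/2-1$, and let $C$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item[i)] $\|\mu_t-M\|\le C\,\mm_p\,e^{-\lambda(q)t}$ for all $t\ge0$. In particular, $\|\mu_t-M\|\le C\,\mm_4\,e^{-\Lambda t}$.
\item[ii)] $\liminf_{t\to+\infty}e^{\Lambda t}\|\mu_t-M\|\ge\mm_4/C-1$. Hence $\|\mu_t-M\|=O(e^{-\Lambda t})$ if and only if $\mm_4<+\infty$.
\item[iii)] For $p<4$, the integral $\int_0^\infty e^{\lambda(q)t}\|\mu_t-M\|\,\ud t$ is finite if and only if $\mm_p$ is finite.
\item[iv)] If $p<4$ and $r^p\mu_0(|\vb|>r)\to K\in(0,+\infty)$, then $e^{\lambda(q)t}(\mu_t-M)$ converges in total variation to $Kp\int_0^\infty\Gamma(r)r^{-p-1}\ud r$.
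\end{enumerate}
\end{cor}

Point iii) is the analogue of a theorem of Heyde \cite{heyde}. Together with i), it shows that the relaxation is exponential exactly when $\mm_p<+\infty$ for some $p>2$. The last result concerns the relative entropy $H(\mu):=\int\log(\ud\mu/\ud M)\,\ud\mu$.

\begin{thm}\label{thm:ent}
There is an absolute constant $C$ such that
$$
H(\mu_t)\le C\,\eps(t)\Big[H(\mu_0)+\log\frac6{\eps(t)}\Big]\qquad(t\ge0).
$$
If $H(\mu_0)<+\infty$, then $H(\mu_t)$ decays exponentially if and only if $\mm_p<+\infty$ for some $p>2$.
\end{thm}

Convergence of the entropy under these hypotheses on the datum was proved in \cite{ccw} for the constant kernel. Exponential decay is what \cite{dmv} calls the weak semigroup form of Cercignani's conjecture, and Theorem \ref{thm:ent} characterizes the data for which it holds for Maxwellian molecules. In contrast with Theorem \ref{thm:main}, the entropy bound is not claimed to be of the exact order. No attempt is made to evaluate the absolute constants.

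\section{Proofs}\label{sect:proofs}

The letter $C$ denotes absolute constants, which may change from line to line. Any dependence is shown by a subscript.

\subsection{Proofs of Lemmata \ref{lm:bob} and \ref{lm:approx}}

The mean of $e^{i\mathbf y\cdot\eb}$ over the unit circle orthogonal to a unit vector $\nb$ is $J_0(|\mathbf y\times\nb|)$. Taking $\nb$ parallel to $\vb-\wb$ gives (\ref{eq:bessel}), and taking $\nb$ parallel to $\xib$ gives the second expression. Identity (\ref{eq:heat}) follows because $|\xib_+|=\bar x|\xib|$ and $|\xib_-|=x|\xib|$.

As for Lemma \ref{lm:approx}, use $|e^{iu}J_0(r)-1-iu|\le u^2+r^2$ in (\ref{eq:bessel}), with $u=x^2\xib\cdot(\wb-\vb)$, and symmetrize the linear term in $(\vb,\wb)$. For any p.m. $\mu$, this gives
$$
|\widehat{Q_x(\mu,\mu)}(\xib)-\hat\mu(\xib)|\le Cx^2|\xib|^2\int|\vb|^2\mu(\ud\vb).
$$
Fix a bounded time interval. The above inequality shows that $d(t):=\sup_{\xib\ne\mathbf 0}|\xib|^{-2}|\hat\mu_t(\xib)-\hat\mu_t^n(\xib)|$ is bounded there. It also shows that $b-b\wedge n$ contributes at most $\eta_n|\xib|^2$ to $|\partial_t\hat\mu_t|$, with $\eta_n\to0$. Put $k_n:=\int_0^1(b\wedge n)\,\ud x$. Since $|\xib_+|^2+|\xib_-|^2=|\xib|^2$,
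$$
e^{k_nt}d(t)\le\int_0^te^{k_n\tau}[k_nd(\tau)+\eta_n]\,\ud\tau .
$$
Gronwall's lemma yields $d(t)\le\eta_nt$. \qed

\subsection{Some preparatory results}\label{sect:prep}

Under the truncation $b\wedge n$, the numbers $\lambda(q)$ converge. Hence $X_t$ converges in law, and $\Lambda$, $\eps(t)$ and $\mathcal E_t$ converge, the last in $L^1$. The norm $\|\cdot\|$ and the entropy $H$ are weakly lower semicontinuous. By Lemma \ref{lm:approx}, upper bounds on these quantities, and inequalities for Fourier transforms, pass from bounded kernels to general ones, provided their constants do not depend on the kernel. Unless otherwise stated, therefore, \emph{$b$ is bounded, and time is scaled so that $\Lambda=1$.}

Let $\beta$ be the image of $b(x)\ud x$ under $x\mapsto s:=x\wedge\bar x$, and write $c:=\sqrt{1-s^2}$. The measure $\beta$ has no atoms, has finite mass $k$, and is carried by $\{s^2\le\frac12\}$. Moreover,
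\begin{equation}\label{eq:beta}
\int2c^2s^2\,\ud\beta=1,\qquad\frac12\le\int s^2\ud\beta\le1,
\end{equation}
and for $u\le t$
\begin{equation}\label{eq:mild}
\mu_t=e^{-k(t-u)}\mu_u+\int_u^te^{-k(t-\tau)}\int Q_s(\mu_\tau,\mu_\tau)\,\beta(\ud s)\,\ud\tau .
\end{equation}
Put $h_t:=\mu_t-M$ and
$$
N(f,a):=\|f*\gamma_a\|,\qquad y(t):=\sup_{a>0}aN(h_t,a),\qquad z(t):=\|h_t\|+y(t).
$$
The function $N(f,\cdot)$ is non-increasing. Since $h_t$ has zero mass and mean, Taylor's formula gives $z(t)\le C$. By (\ref{eq:heat}),
\begin{equation}\label{eq:N}
N\big(Q_s(\zeta,\eta),c^2a+s^2a'\big)\le N(\zeta,a)N(\eta,a'),\qquad N(D^{(t)}f,a)\le N(f,a/X_t).
\end{equation}
Since $Q_s(M,M)=M$, one has $h_t=\ell_t+\rho_t$, where
$$
\ell_t:=e^{tL}h_0,\qquad\rho_t:=\int_0^te^{\tau L}\chi_{t-\tau}\,\ud\tau,\qquad\chi_t:=\int Q_s(h_t,h_t)\,\beta(\ud s).
$$
Apply (\ref{eq:N}) with the variances $(a/2c^2,a/2s^2)$, and then with $(0,a/s^2)$. This gives
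\begin{equation}\label{eq:chi}
N(\chi_t,a)\le\frac{2y(t)^2}{a^2},\qquad N(\chi_t,a)\le z(t)^2\Phi(a),\qquad\Phi(a):=\int\Big(1\wedge\frac{s^2}a\Big)\ud\beta\le\frac1a .
\end{equation}
Then (\ref{eq:rep}) yields
\begin{equation}\label{eq:rho}
N(\rho_t,a)\le\int_0^t\E\Big[\frac1{X_\tau}N\Big(\chi_{t-\tau},\frac{a+1-X_\tau}{X_\tau}\Big)\Big]\ud\tau\le\frac2{a^2}\int_0^te^{-(t-\tau)}y(\tau)^2\ud\tau .
\end{equation}

\begin{lm}\label{lm:lin}
For all $a,t\ge0$, $N(\ell_t,a)\le C\eps(t)/(1+a)$. Moreover, $y(t)\le C\eps(t)^{1/4}$.
\end{lm}

\begin{proof}
Write $X:=X_t$, $D:=D^{(t)}$ and $Z_l:=\prod_{\tau_i\le t}P_l(x_i)$, where $P_l$ is the Legendre polynomial of degree $l$. Note that $Z_1=\sqrt X$. For $s^2\le\frac12$, direct computation gives
\begin{align*}
1-c^2|P_2(c)|-s^2|P_2(s)|&=2s^2\wedge3c^2s^2\ \ge\ 2c^2s^2,\\
1-c^2P_3(c)^2-s^2P_3(s)^2&=c^2s^2\big(7-\tfrac{25}2c^2s^2\big)\ \ge\ 2c^2s^2 .
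\end{align*}
By the exponential formula for Poisson processes, $\E|Z_2|\le e^{-t}$ and $\E Z_3^2\le e^{-t}$.

Condition on the Poisson process. Then $D\delta_\vb$ is the law of $\sqrt X|\vb|\mathbf U$, where $\mathbf U$ is a random unit vector. By the Funk--Hecke formula, the mean of a spherical harmonic of degree $l$ at $\mathbf U$ is $Z_l$ times its value at $\vb/|\vb|$. For $A>0$ define
$$
\Gamma_A(\wb):=\gamma_A(\cdot-\wb)-\gamma_A+\wb\cdot\nabla\gamma_A-\tfrac12(\wb\cdot\nabla)^2\gamma_A .
$$
The measure $Dh_0$ has zero mass, mean and energy, and its traceless second moments are $XZ_2$ times those of $h_0$. Hence
\begin{equation}\label{eq:taylor}
\Big\|(Dh_0)*\gamma_A-\int\Gamma_A(\wb)\,(Dh_0)(\ud\wb)\Big\|\le CX|Z_2|/A .
\end{equation}
Let $r:=\sqrt{X/A}\,|\vb|$ and $|\wb|=\sqrt X|\vb|$. Then $\|\Gamma_A(\wb)\|\le Cr^2$ and $\|\Gamma_A(\wb)+\frac16(\wb\cdot\nabla)^3\gamma_A\|\le Cr^4$. Use the first bound when $r>1$ and the second when $r\le1$. A cubic form on the sphere is a sum of harmonics of degrees $1$ and $3$. So the $D\delta_\vb$-mean of the cubic term has norm at most
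\begin{equation}\label{eq:cubic}
Cr^3(\sqrt X+|Z_3|)\le C\eta r^4+C\eta^{-1}r^2(X+Z_3^2)\qquad(\eta>0).
\end{equation}
Taking $\eta=1$ and using $|h_0|\le\mu_0+M$, one obtains
\begin{equation}\label{eq:lin}
\frac AX\,N(Dh_0,A)\le C\Big[\int|\vb|^2\Big(1\wedge\frac{X|\vb|^2}A\Big)\mu_0(\ud\vb)+\frac XA+X+|Z_2|+Z_3^2\Big].
\end{equation}
Now put $A:=a+1-X$. By (\ref{eq:N}) and $z(0)\le C$, one also has
\begin{equation}\label{eq:triv}
X^{-1}N(Dh_0,A)\le C/(X+A)=C/(1+a).
\end{equation}
Use (\ref{eq:lin}) on $\{X\le\frac12\}$, where $A\ge(1+a)/2$. Use (\ref{eq:triv}) on $\{X>\frac12\}$, which has probability at most $2e^{-t}$. The first assertion follows from (\ref{eq:rep}) and (\ref{eq:mono}).

For the second assertion, let $W(t,a):=aN(h_t,a)$. Write $Q_s(\mu_\tau,\mu_\tau)-M=Q_s(h_\tau,\mu_\tau)+Q_s(M,h_\tau)$. Then (\ref{eq:mild}) and (\ref{eq:N}) give
$$
W(t,a)\le e^{-k(t-u)}W(u,a)+\int_u^te^{-k(t-\tau)}\!\int\Big[c^2W\Big(\tau,\frac a{c^2}\Big)+s^2W\Big(\tau,\frac a{s^2}\Big)\Big]\ud\beta\,\ud\tau .
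$$
Since $W$ is bounded, iteration yields $W(t,a)\le\E\,W(u,a/X_{t-u})$. On the other hand, by (\ref{eq:lin}) and (\ref{eq:rho}),
$$
W(u,a)\le C\Big[\int|\vb|^2\,\E\Big(1\wedge\frac{X_u|\vb|^2}a\Big)\mu_0(\ud\vb)+e^{-u}+\frac1a\Big].
$$
Take $u=t/2$, and recall that $X_t$ is the product of two independent copies of $X_{t/2}$. It follows that
$$
W(t,a)\le C(1+a^{-1})\big(\eps(t)+e^{-t/2}\big)\le C(1+a^{-1})\eps(t)^{1/2}.
$$
Use this for $a\ge\eps(t)^{1/4}$, and $W(t,a)\le2a$ otherwise.
\end{proof}

The next lemma takes the place of any regularity assumption on $\mu_0$. It holds uniformly over kernels, including those concentrated near a single, arbitrarily small, angle.

\begin{lm}\label{lm:smooth}
There is an absolute constant $\kappa>0$ with the following property. If $T\ge0$ and $e^T\eps(t)\le\kappa$, then $\mu_t=\nu+\nu'$ with $\nu,\nu'\ge0$ and
\begin{equation}\label{eq:dec}
\|\nu'\|\le Ce^{-5T/4},\qquad|\hat\nu(\xib)|\le Ce^{8T}|\xib|^{-4}.
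\end{equation}
Consequently, for all $t\ge0$ and $\delta\in(0,1]$,
\begin{equation}\label{eq:moll}
\|h_t-h_t*\gamma_\delta\|\le C\big(\delta^{1/26}+\eps(t)\big)^{5/4}.
\end{equation}
\end{lm}

\begin{proof}
By (\ref{eq:mono}) and Lemma \ref{lm:lin}, one can choose $\kappa$ so that $e^T\eps(t)\le\kappa$ implies $t\ge T+3$ and $y\le10^{-5}$ on $[t-T-3,t]$. All the times in Steps 1--5 belong to this interval.

\emph{Step 1: following one molecule.} Let $(t_i,s_i)_{i\le n}$, with $t_1<\dots<t_n$, be a Poisson process with intensity $\ud\tau\,\beta(\ud s)$ over a time interval $(u,u')$. Iterating (\ref{eq:mild}) in the first argument of $Q_s$ gives
\begin{equation}\label{eq:tag}
\mu_{u'}=\E[\mathcal A\mu_u],\qquad\mathcal A:=\mathcal A_n\cdots\mathcal A_1,\qquad\mathcal A_if:=Q_{s_i}(f,\mu_{t_i}).
\end{equation}
Put $Y:=\prod_ic_i^2$. By (\ref{eq:beta}), $\E Y^{-1}\le e^{2(u'-u)}$.

For a measure $f$, let $F_f(R)$ be the maximum of $|\hat f|$ on the sphere $|\xib|=R$. Let $\Theta_f(R)$ be the supremum of the means of $|\hat f|$ over the circles of that sphere with angular radius in $[\pi/4,\pi/2]$. For a p.m. $g$,
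\begin{equation}\label{eq:FT}
F_{Q_s(f,g)}(R)\le F_f(cR)\,\Theta_g(sR),\qquad\Theta_{Q_s(f,g)}(R)\le\Theta_f(cR).
\end{equation}
The first inequality holds because $\xib_-$ runs over a circle of angular radius $\arccos s$. For the second, bound $|\hat g|$ by $1$ and note that the circular mean operators on $S^2$ commute, being diagonal on spherical harmonics.

\emph{Step 2: an angular scale.} Let $\sigma$ be the supremum of those $x\in(0,\frac18]$ for which $x\beta([x,1])\ge\frac3{16}$, with $\sup\emptyset:=0$. Then
\begin{equation}\label{eq:sigma}
\sigma>0,\qquad\beta([\sigma,1])\ge\tfrac32,\qquad\text{and}\quad\int_{s<\sigma}s^2\ud\beta\ge\tfrac1{16}\ \text{ if }\sigma<\tfrac18 .
\end{equation}
Indeed, suppose $\sigma<\frac18$. Then $\beta([\frac18,1])<\frac32$. As $2c^2s^2\le\frac12$, (\ref{eq:beta}) forces $\int_{s<1/8}s^2\ud\beta\ge\frac18$. On the other hand,
$$
\int_{\sigma<s<1/8}s^2\ud\beta\le\int_0^{1/8}2x\,\beta([x\vee\sigma,1])\,\ud x\le\tfrac3{64}.
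$$
This proves the third claim, and hence the first. The second follows from $\sigma\beta([\sigma,1])\ge\frac3{16}$.

\emph{Step 3: non-degeneracy.} Let $\mathcal C_r$ be a cylinder of radius $r:=\frac1{20}$, and $\mathcal C_{3r}$ the coaxial cylinder of radius $3r$. Then
\begin{equation}\label{eq:cyl}
\mu_\tau(\mathcal C_r)\le2(\mu_\tau*\gamma_{r^2})(\mathcal C_{3r})\le9r^2+2y(\tau)/r^2\le\tfrac1{20}.
\end{equation}
Consider a circle of the sphere $|\xib|=R$ with axis $\nb$ and angular radius $\alpha$. The mean of $|\hat\mu_\tau|^2$ over it is at most $\iint|J_0(R\sin\alpha\,|\nb\times(\vb-\wb)|)|\,\mu_\tau(\ud\vb)\mu_\tau(\ud\wb)$. Since $1-|J_0(x)|\ge(1\wedge x^2)/C$, (\ref{eq:cyl}) gives
\begin{equation}\label{eq:damp}
\Theta_{\mu_\tau}(R)\le\exp\{-\kappa_0(1\wedge R^2)\}
\end{equation}
with an absolute constant $\kappa_0>0$.

\emph{Step 4: a component with Fourier decay.} For $\tau\in[t-T,t]$, apply (\ref{eq:tag}) on $(\tau-3,\tau)$. Retain only the event that $Y\ge e^{-10}$ and some $s_i$ is at least $\sigma$. At the first such collision, retain only the pairs with $|\vb-\wb|\ge\frac1{20}$. By (\ref{eq:sigma}) and (\ref{eq:cyl}), the retained mass is at least $\frac{19}{20}(1-e^{-4}-e^{-9/2})>\frac9{10}$.

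For a retained pair, (\ref{eq:bessel}) and $|J_0(x)|\le x^{-1/2}$ bound the Fourier transform of $Q_{s_i}(\delta_\vb,\delta_\wb)$ by $C(\sigma|\xib\times\nb|)^{-1/2}$, where $\nb$ is the direction of $\vb-\wb$. The mean of $|\ub\times\nb|^{-1/2}$ over a circle of $S^2$ with angular radius in $[\pi/4,\pi/2]$ is at most $C$, uniformly in $\nb$. The later collisions are handled by the second inequality in (\ref{eq:FT}) and the bound on $Y$. After normalization, one obtains p.m.'s $g_\tau$ and $g'_\tau$ such that
\begin{equation}\label{eq:g}
\mu_\tau=\tfrac9{10}g_\tau+\tfrac1{10}g'_\tau,\qquad\Theta_{g_\tau}(R)\le C(\sigma R)^{-1/2}.
\end{equation}

\emph{Step 5: the decomposition.} Apply (\ref{eq:tag}) on $(t-T,t)$. Declare each point with $s_i\ge\sigma$ to be \emph{good} with probability $\frac9{10}$, independently. For the points with $s_i\ge\sigma$, replace $\mu_{t_i}$ in $\mathcal A_i$ by $g_{t_i}$ if the point is good, and by $g'_{t_i}$ otherwise. By (\ref{eq:g}), formula (\ref{eq:tag}) remains true.

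Put $V:=\sum_{s_i<\sigma}s_i^2$. Let $\Omega$ be the event that there are at least eight good points, that $Y\ge e^{-4T}$ and, in the case $\sigma<\frac18$, that $V\ge1$. The number of good points is Poisson with mean at least $\frac{27}{20}T$, and $\Pb[Y<e^{-4T}]\le e^{-2T}$. If $\sigma<\frac18$, then (\ref{eq:sigma}) gives
$$
\Pb[V<1]\le e^{64}\exp\Big\{-T\int_{s<\sigma}(1-e^{-64s^2})\ud\beta\Big\}\le e^{64}e^{-2T}.
$$
Thus $\Pb[\Omega^c]\le Ce^{-5T/4}$. Define $\nu:=\E[\mathcal A\mu_{t-T};\Omega]$ and $\nu':=\E[\mathcal A\mu_{t-T};\Omega^c]$.

Put $R':=e^{-2T}R$. On $\Omega$, iterate the first inequality in (\ref{eq:FT}). Use (\ref{eq:damp}) at the points with $s_i<\sigma$, (\ref{eq:g}) at eight good points, and $\Theta\le1$ elsewhere. The argument of the $i$-th factor is at least $s_iR'$, so
$$
F_{\mathcal A\mu_{t-T}}(R)\le\exp\{-\kappa_0V(\sigma^{-2}\wedge R'^2)\}\,\big(1\wedge C\sigma^{-8}R'^{-4}\big).
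$$
The right-hand side is at most $CR'^{-4}$. This is clear if $\sigma=\frac18$. Otherwise $V\ge1$, and one uses $e^{-\kappa_0R'^2}\le CR'^{-4}$ when $R'\le1/\sigma$, and $\sigma^{-8}e^{-\kappa_0/\sigma^2}\le C$ when $R'>1/\sigma$. This proves (\ref{eq:dec}).

\emph{Step 6: proof of (\ref{eq:moll}).} Define $T$ by $e^{-T}:=\delta^{1/26}\vee(\eps(t)/\kappa)$. There is nothing to prove if $T<0$. Otherwise, (\ref{eq:dec}) and Fourier inversion give $\|\nu-\nu*\gamma_\delta\|_\infty\le Ce^{8T}\delta^{1/2}\le Ce^{-5T}$. Use this on the ball of radius $e^T$, and Chebyshev's inequality outside, to get $\|\nu-\nu*\gamma_\delta\|\le Ce^{-2T}$. It remains to add $2\|\nu'\|$ and $\|M-M*\gamma_\delta\|\le C\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (upper bound)}

The point is that the smoothing in $N(\rho_t,a)$ can be removed at a logarithmic price. Define
$$
K(a):=\int_0^\infty e^{5\tau/4}\,\E\big[\Phi(a+1-X_\tau);X_\tau>\tfrac12\big]\ud\tau .
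$$
Then
\begin{equation}\label{eq:K}
K(a)\le C/a\quad(a>0),\qquad K(a)\le C\log(2/a)\quad(0<a\le1).
\end{equation}
The first bound follows from $\Phi(a)\le1/a$ and $\Pb[X_\tau>\frac12]\le4e^{-3\tau/2}$.

For the second, let $j\ge1$. Markov's inequality gives $\Pb[1-X_\tau\le2^{-j}]\le4e^{-\tau\lambda(2^j)}$. Moreover, $\lambda(2^j)\ge\frac32$, and $\lambda(q)\ge\int c^2(1-c^{2q})\ud\beta\ge\frac14\Phi(1/q)$. Hence
$$
\Phi(2^{-j})\int_0^\infty e^{5\tau/4}\,\Pb[1-X_\tau\le2^{-j}]\,\ud\tau\le\frac{16\lambda(2^j)}{\lambda(2^j)-5/4}\le96 .
$$
Let $J\ge1$ be the least integer with $2^{-J}\le a$. On $\{X_\tau>\frac12\}$, take the largest $j\le J$ with $1-X_\tau\le2^{-j}$. Then $a+1-X_\tau\ge2^{-j-1}$, so $\Phi(a+1-X_\tau)\le2\Phi(2^{-j})$. Summing over $j$ gives $K(a)\le192J$, which proves (\ref{eq:K}).

Next, (\ref{eq:moll}) with $\delta=(\eps(t)/3)^{1/8}$, the bound $N(h_t,\delta)\le y(t)/\delta$ and Lemma \ref{lm:lin} show that
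\begin{equation}\label{eq:alpha}
z(t)\le C\eps(t)^\alpha\qquad(t\ge0)
\end{equation}
holds with $\alpha=1/168$. This exponent will be raised to $1$ in a fixed number of steps.

Assume (\ref{eq:alpha}), and let $0<\theta\le2\alpha\wedge\frac54$. By (\ref{eq:mono}), $z(t-\tau)^2\le Ce^{5\tau/4}\eps(t)^\theta$. In the first inequality of (\ref{eq:rho}), use the first bound of (\ref{eq:chi}) on $\{X_\tau\le\frac12\}$ and the second on $\{X_\tau>\frac12\}$. This gives
\begin{equation}\label{eq:rho2}
N(\rho_t,a)\le\frac8{(1+a)^2}\int_0^te^{-(t-\tau)}z(\tau)^2\ud\tau+C\eps(t)^\theta K(a).
\end{equation}
To bound $y(t)$, combine (\ref{eq:rho2}) with Lemma \ref{lm:lin} and the first part of (\ref{eq:K}). To bound $\|h_t\|$, take $a=\delta=(\eps(t)/3)^{26}$ and use (\ref{eq:moll}) and the second part of (\ref{eq:K}). The result is
$$
z(t)\le C\Big[\eps(t)+I_\theta(t)+\eps(t)^\theta\log\frac6{\eps(t)}\Big],\qquad I_\theta(t):=\int_0^te^{-(t-\tau)}\eps(\tau)^\theta\ud\tau .
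$$
By (\ref{eq:mono}), $\eps(\tau)\le3\wedge e^{t-\tau}\eps(t)$ for $\tau\le t$. Therefore $I_\theta\le C_\theta\eps^\theta$ if $\theta<1$, and $I_\theta\le C_\theta\eps$ if $\theta>1$.

If $\alpha\le\frac12$, the choice $\theta=7\alpha/4$ gives (\ref{eq:alpha}) with $3\alpha/2$ in place of $\alpha$. As soon as $\alpha>\frac12$, the choice $\theta=2\alpha\wedge\frac54$ gives
\begin{equation}\label{eq:up}
z(t)\le C\eps(t).
\end{equation}
Together with (\ref{eq:mono}), this proves the upper bound. \qed

\subsection{Proof of Theorem \ref{thm:main} (lower bound)}

For $R\ge1$, let $S_R(f)$ be the mean of $\hat f$ over the sphere $|\xib|^2=1/R$. The function $G(u):=\sin\sqrt u/\sqrt u-1+u/6$ lies between two positive multiples of $u\wedge u^2$. Since $h_0$ has zero mass and energy, (\ref{eq:rep}) gives
$$
S_R(\ell_t)=\E\Big[X_t^{-1}e^{-(1-X_t)/(2R)}\int G\big(X_t|\vb|^2/R\big)\,(\mu_0-M)(\ud\vb)\Big].
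$$
Also $|S_R(\rho_t)|\le e^{1/2}N(\rho_t,R)$. By (\ref{eq:rho}) and (\ref{eq:up}), there are absolute constants $\kappa_1,C_1>0$, independent of $R$, such that
\begin{equation}\label{eq:low}
R^2S_R(h_t)\ge\kappa_1\eps_R(t)-C_1e^{-t}-C_1I_2(t).
\end{equation}
It remains to absorb $I_2(t)$.

Let $\eta\in(0,1]$, and let $t'$ be the largest $\tau\in[0,t]$ with $\eps(\tau)\ge\eta$. On $(t',t)$ one has $\eps(\tau)\le\eta\wedge e^{t-\tau}\eps(t)$, whence
\begin{equation}\label{eq:I2}
I_2(t)\le9e^{t'-t}+2\eta\,\eps(t).
\end{equation}

The next observation is that $\log X_\tau$ spreads out, uniformly in the kernel. The number of factors $x_i^2\le\frac12$ in $X_\tau$ is Poisson with mean $\tau\int s^2\ud\beta\ge\tau/2$. Fix the other factors, and the i.i.d. sequence from which these factors are taken. Then at most one value of that number places $X_\tau$ in a given interval $[x,2x)$. Hence $\Pb[x\le X_\tau<2x]\le C\tau^{-1/2}$. Since $1\wedge u\le R^{-1}(R\wedge u)+(1\wedge u)\ind\{u<R\}$, a sum over dyadic intervals gives
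$$
\eps(\tau)\le R^{-1}\eps_R(\tau)+C(1+\log R)\,\tau^{-1/2}.
$$

Now fix $\eta:=1\wedge\kappa_1/(6C_1)$ and $R:=18/\eta^2$. Choose an absolute $T_*$ such that the last term is at most $\eta/2$ for $\tau\ge T_*$. If $t'\ge T_*$, then $\eps_R(t')\ge9/\eta$, and (\ref{eq:mono}) gives $9e^{t'-t}\le\eta\,\eps_R(t)$. If $t'<T_*$, then $9e^{t'-t}\le Ce^{-t}$. In both cases $I_2(t)\le3\eta\,\eps_R(t)+Ce^{-t}$, and (\ref{eq:low}) becomes
$$
R^2S_R(h_t)\ge\tfrac12\kappa_1\eps(t)-Ce^{-t}.
$$
This inequality passes to general kernels. Since $|S_R(h_t)|\le\|h_t\|$, the proof is complete. \qed

\subsection{Proof of Theorem \ref{thm:lead}}

Fix $\eta\in(0,1]$. The first aim is the inequality
\begin{equation}\label{eq:lead}
\|h_t-\mathcal E_t\|\le C\eta\,\eps(t)+C_\eta\big[\eps(t)^{6/5}+e^{-t}+I_2(t)\big].
\end{equation}
Put $\delta:=(\eps(t)/3)^{26}$. By (\ref{eq:moll}), (\ref{eq:up}) and (\ref{eq:rho2}) with $\theta=\frac54$,
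$$
\|h_t-\ell_t*\gamma_\delta\|\le C\big[\eps(t)^{6/5}+I_2(t)\big].
$$
So it suffices to compare $\ell_t*\gamma_\delta$ with $\mathcal E_t$. The notation is that of the proof of Lemma \ref{lm:lin}.

For $r>0$, consider the map from $[\frac12,2]\times S^2$ to $L^1(\R^3)$ given by
$$
(A,\ub)\mapsto\frac{\Gamma_A(r\ub)+\frac16\ind\{r\le1\}(r\ub\cdot\nabla)^3\gamma_A}{r^2\wedge r^4}.
$$
In the uniform norm, these maps depend continuously on $r$ in $(0,1]$ and in $(1,+\infty)$, and have limits as $r\downarrow0$, $r\downarrow1$ and $r\uparrow+\infty$. They therefore form a bounded equicontinuous family. For $A=1$, the uniform mean over $\ub$ is $\Gamma(r)/(r^2\wedge r^4)$.

A p.m. on $S^2$ is weakly close to $u_{S^2}$ if sufficiently many of its harmonic coefficients are small. Hence there are $l_0$ and $\eta'\le\frac12$, depending only on $\eta$, with the following property. If $|A-1|\le\eta'$ and $|Z_l|\le\eta'$ for $1\le l\le l_0$, then, for every $r$, the mean of the above map over the law of $\mathbf U$ is within $\eta$ of $\Gamma(r)/(r^2\wedge r^4)$.

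Let $\Omega'$ be the event that $|Z_l|\le\eta'$ for $1\le l\le l_0$. Since $|P_l|<1$ on $[0,1)$ and $P_l'(1)>0$, there is $m=m(l)$ such that $|P_l(c)|^m\le c^4$ and $|P_l(s)|^m\le\frac14$ whenever $s^2\le\frac12$. Then $c^2|P_l(c)|^m+s^2|P_l(s)|^m\le c^4$, so $\E|Z_l|^m\le e^{-t}$. It follows that the complement of $\Omega'$ has probability at most $C_\eta e^{-t}$. By (\ref{eq:triv}) and $\|\Gamma(r)\|\le Cr^2$, it contributes at most $C_\eta e^{-t}$ to $\ell_t*\gamma_\delta$ and to $\mathcal E_t$.

One may assume $\delta\le\eta'$, since otherwise (\ref{eq:lead}) is trivial. On $\Omega'$, the variance $A:=\delta+1-X$ then satisfies $|A-1|\le\eta'$. In (\ref{eq:taylor}), the isotropic measure $DM$ contributes at most $CX^2$. For $D\mu_0$, apply the above property with $r=\sqrt X|\vb|$, and estimate the cubic term as in (\ref{eq:cubic}). This gives
\begin{multline*}
\frac1X\Big\|(Dh_0)*\gamma_A-\int\Gamma(\sqrt X|\vb|)\mu_0(\ud\vb)\Big\|\\
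\le C\eta\int|\vb|^2(1\wedge X|\vb|^2)\mu_0(\ud\vb)+C_\eta(X+|Z_2|+Z_3^2).
\end{multline*}
Taking expectations proves (\ref{eq:lead}), which then extends to general kernels with $\Lambda=1$.

Now let $b$ be any such kernel. Under the tilted law $e^tX_t\,\ud\Pb$, the variable $X_t$ has mean $e^{-t/2}$, so it tends to zero in probability. The number $e^t\E[1\wedge X_tr^2]$ is the tilted mean of $X_t^{-1}\wedge r^2$, and hence increases to $r^2$. Therefore
\begin{equation}\label{eq:m4}
e^{\Lambda t}\eps(t)\uparrow\mm_4\qquad(t\to+\infty).
\end{equation}
If $\mm_4=+\infty$, then $e^{-t}=o(\eps(t))$. In (\ref{eq:I2}), $t'$ stays bounded for each fixed $\eta$, so $I_2(t)=o(\eps(t))$ as well. Thus (\ref{eq:lead}) gives $\|h_t-\mathcal E_t\|=o(\eps(t))$, and Theorem \ref{thm:main} concludes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}

Here $b$ is a general kernel. Point i) follows from Theorem \ref{thm:main} and $1\wedge u\le u^q$. Point ii) follows from (\ref{eq:m4}).

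Let $q<1$. Under the tilted laws $e^{\lambda(q)t}X_t^q\,\ud\Pb$, the process $-\log X_t$ is a non-zero subordinator with finite mean $\lambda'(q)$. Let $\mathcal U$ be its renewal measure. By the renewal theorem, there is $x_0>0$ such that $\mathcal U([x,x+x_0])$ is bounded above and away from zero for $x\ge0$. Hence
$$
\int_0^\infty e^{\lambda(q)t}\,\E[1\wedge X_tr^2]\,\ud t=\int e^{qx}(1\wedge r^2e^{-x})\,\mathcal U(\ud x)
$$
lies between two positive multiples of $r^{2q}$ for $r\ge1$. Since $\lambda(q)<\Lambda$, point iii) follows from Theorem \ref{thm:main}.

For iv), consider $x^{-p/2}$ times the law of $\sqrt x|\vb|$ under $\mu_0$. As $x\downarrow0$, these measures converge vaguely on $(0,+\infty)$ to $Kp\,r^{-p-1}\ud r$, and their tails are bounded by a fixed multiple of $r^{-p}$. Since $\|\Gamma(r)\|\le C(r^2\wedge r^4)$ and $2<p<4$, the $L^1$-valued function $x^{-p/2}\int\Gamma(\sqrt x|\vb|)\mu_0(\ud\vb)$ is bounded and converges to the stated limit. Its tilted mean at $x=X_t$ is $e^{\lambda(q)t}\mathcal E_t$, and $X_t\to0$ in tilted probability. Theorem \ref{thm:lead} gives the conclusion. \qed

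\subsection{Proof of Theorem \ref{thm:ent}}

Return to a bounded kernel with $\Lambda=1$, and assume $H(\mu_0)<+\infty$. By the $H$-theorem \cite{ark}, $H(\mu_\tau)\le H(\mu_0)$ for all $\tau$. One may therefore suppose $\eps(t)\le\kappa$, and put $T:=\log(\kappa/\eps(t))$.

Let $f$ be the density of $\mu_t$. The function $f\log(f/M)-f+M$ is at most $M-f$ where $f\le M$, and at most $(f-M)\log(f/M)$ elsewhere. Hence
$$
H(\mu_t)\le C\int(1+|\vb|^2)|f-M|\,\ud\vb+\int_{f>1}f\log f\,\ud\vb .
$$
By conservation of energy, for every $r>0$,
$$
\int|\vb|^2|f-M|=2\int|\vb|^2(M-f)_+\le2r^2\|h_t\|+2\int_{|\vb|>r}|\vb|^2M .
$$
With $r^2=4(1+T)$, this is at most $C(1+T)\eps(t)$.

For the remaining term, write $f=\nu+\nu'$ as in Lemma \ref{lm:smooth}, and put $\Psi(u):=u\log(1+u)$. By (\ref{eq:dec}) and $|\hat\nu|\le1$, one has $\|\nu\|_\infty\le Ce^{6T}$. Also $\int_{f>1}f\le2\|h_t\|$. Distinguishing between $\nu'\le\nu$ and $\nu'>\nu$ gives
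$$
\int_{f>1}f\log f\le C(1+T)\eps(t)+4\int\Psi(\nu').
$$
For any p.m. $g$, the Markov operator $Q_s(\cdot,g)$ multiplies Lebesgue measure by $c^{-3}$. So the operator $\mathcal A$ of Step 5 multiplies it by $Y^{-3/2}$. Let $\tilde f$ be the density of $\mu_{t-T}$. Jensen's inequality gives $\int\mathcal A\tilde f\,\log(1+Y^{3/2}\mathcal A\tilde f)\le\int\Psi(\tilde f)$, and $\int\Psi(\tilde f)\le H(\mu_0)+1$ because $M\le1$. Therefore
$$
\int\Psi(\mathcal A\tilde f)\le H(\mu_0)+1+\tfrac32\log\frac1Y\le H(\mu_0)+1+6T+\tfrac32e^{-4T}Y^{-1}.
$$
By convexity, $\int\Psi(\nu')$ is at most the expectation of this expression on $\Omega^c$. That expectation is at most $C(H(\mu_0)+1+T)e^{-T}$, which proves the stated bound.

If $\mm_p<+\infty$ for some $p>2$, then $\eps(t)$ decays exponentially, and so does $H(\mu_t)$. Conversely, if $H(\mu_t)$ decays exponentially, then so does $\|\mu_t-M\|$, by Pinsker's inequality. Point iii) of Corollary \ref{cor} then applies for small $q>0$. \qed

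\begin{thebibliography}{99}

\bibitem{advw} Alexandre, R., Desvillettes, L., Villani, C., Wennberg, B.: Entropy dissipation and long-range interactions. Arch. Rational Mech. Anal. \textbf{152}, 327-355 (2000)

\bibitem{ark} Arkeryd, L.: On the Boltzmann equation, I and II. Arch. Rational Mech. Anal. \textbf{45}, 1-34 (1972)

\bibitem{bert} Bertoin, J.: Random Fragmentation and Coagulation Processes. Cambridge University Press, Cambridge (2006)

\bibitem{bob} Bobylev, A.V.: The theory of the nonlinear spatially uniform Boltzmann equation for Maxwell molecules. Mathematical Physics Reviews \textbf{7}, 111-233 (1988)

\bibitem{ccw} Carlen, E.A., Carvalho, M.C., Wennberg, B.: Entropic convergence for solutions of the Boltzmann equation with general physical initial data. Transport Theory Statist. Phys. \textbf{26}, 373-378 (1997)

\bibitem{cgt} Carlen, E.A., Gabetta, E., Toscani, G.: Propagation of smoothness and the rate of exponential convergence to equilibrium for a spatially homogeneous Maxwellian gas. Comm. Math. Phys. \textbf{199}, 521-546 (1999)

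\bibitem{cl} Carlen, E.A., Lu, X.: Fast and slow convergence to equilibrium for Maxwellian molecules via Wild sums. J. Statist. Phys. \textbf{112}, 59-134 (2003)

\bibitem{dmv} Desvillettes, L., Mouhot, C., Villani, C.: Celebrating Cercignani's conjecture for the Boltzmann equation. Kinet. Relat. Models \textbf{4}, 277-294 (2011)

\bibitem{dol} Dolera, E.: Mathematical treatment of the homogeneous Boltzmann equation for Maxwellian molecules in the presence of singular kernels. arXiv preprint (2013)

\bibitem{dgr} Dolera, E., Gabetta, E., Regazzini, E.: Reaching the best possible rate of convergence to equilibrium for solutions of Kac's equation via central limit theorem. Ann. Appl. Probab. \textbf{19}, 186-209 (2009)

\bibitem{dr10} Dolera, E., Regazzini, E.: The role of the central limit theorem in discovering sharp rates of convergence to equilibrium for the solution of the Kac equation. Ann. Appl. Probab. \textbf{20}, 430-461 (2010)

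\bibitem{dr} Dolera, E., Regazzini, E.: Proof of a McKean conjecture on the rate of convergence of Boltzmann-equation solutions. Probab. Theory Related Fields \textbf{160}, 315-389 (2014)

\bibitem{gtw} Gabetta, E., Toscani, G., Wennberg, B.: Metrics for probability distributions and the trend to equilibrium for solutions of the Boltzmann equation. J. Statist. Phys. \textbf{81}, 901-934 (1995)

\bibitem{hall} Hall, P.: Rates of Convergence in the Central Limit Theorem. Pitman, Boston (1982)

\bibitem{heyde} Heyde, C.C.: On the influence of moments on the rate of convergence to the normal distribution. Z. Wahrsch. Verw. Gebiete \textbf{8}, 12-18 (1967)

\bibitem{mck} McKean, H.P.Jr.: Speed of approach to equilibrium for Kac's caricature of a Maxwellian gas. Arch. Rational Mech. Anal. \textbf{21}, 343-367 (1966)

\bibitem{mor} Morimoto, Y.: A remark on Cannone-Karch solutions to the homogeneous Boltzmann equation for Maxwellian molecules. Kinet. Relat. Models \textbf{5}, 551-561 (2012)

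\bibitem{my} Morimoto, Y., Yang, T.: Smoothing effect of the homogeneous Boltzmann equation with measure valued initial datum. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32}, 429-442 (2015)

\bibitem{mv} Mouhot, C., Villani, C.: Regularity theory for the spatially homogeneous Boltzmann equation with cut-off. Arch. Rational Mech. Anal. \textbf{173}, 169-212 (2004)

\bibitem{ry} Rachev, S.T., Yukich, J.E.: Rates for the CLT via new ideal metrics. Ann. Probab. \textbf{17}, 775-788 (1989)

\bibitem{ta} Tanaka, H.: Probabilistic treatment of the Boltzmann equation of Maxwellian molecules. Z. Wahrsch. Verw. Gebiete \textbf{46}, 67-105 (1978)

\bibitem{tv} Toscani, G., Villani, C.: Probability metrics and uniqueness of the solution of the Boltzmann equation for a Maxwell gas. J. Statist. Phys. \textbf{94}, 619-637 (1999)

\end{thebibliography}
\end{document}
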